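# A short proof of the Bachoc–Robins conjecture in the plane and for the lattices $A_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc, Bellitto, Moustrou and Pêcher proved that the maximal density of a set avoiding distance $1$ is $2^{-n}$ when the unit ball tiles the plane by translations ($n=2$), and when it is the Voronoi cell of the lattice $A_n$. We prove both results with one short argument: such a set can be cut into $n+1$ pieces, and $2^n$ translates of each piece fit into space without overlap. The argument also covers every zonotope in $\mathbb R^n$ with $n+1$ generators.

## 1. Introduction

Let $\|\cdot\|$ be a norm on $\mathbb R^n$ with closed unit ball $P$. A set $S$ *avoids distance 1* if $\|x-y\|\ne1$ for all $x,y\in S$. Put $B_R=[-R,R]^n$. The *density* of a measurable set $S$ is
$$\delta(S)=\limsup_{R\to\infty}\frac{\operatorname{vol}(S\cap B_R)}{\operatorname{vol}(B_R)}.$$
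Let $m_1(P)$ be the supremum of the densities of measurable sets avoiding distance 1.

Bachoc and Robins conjectured that $m_1(P)=2^{-n}$ whenever $P$ tiles $\mathbb R^n$ by translations. The main result of [1] establishes two cases.

**Theorem 1** (Bachoc, Bellitto, Moustrou, Pêcher [1, Theorems 1 and 4]).

(a) *If $P$ tiles $\mathbb R^2$ by translations, then $m_1(P)=1/4$.*

(b) *If $P$ is the Voronoi cell of the lattice $A_n$, $n\ge2$, then $m_1(P)=2^{-n}$.*

**The known proof.** The lower bounds are easy. For the upper bounds, [1] develops an idea of Shiryaev, who treated the regular hexagon. The problem is transferred to an infinite discrete graph. An auxiliary graph then splits each independent set into components, which are classified and compared with their neighbourhoods.

For $A_n$, this involves an exact count of the neighbourhood of every clique. General hexagons require a different construction, with two kinds of vertices and six types of components. I know of no other proof of Theorem 1; the recent paper [5] still refers to this one.

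**What is new.** We replace all of these steps by the following criterion. Given vectors $g_0,\dots,g_n$ and a set $I\subseteq\{0,\dots,n\}$, write $g_I=\sum_{i\in I}g_i$. Two sets are *comparable* if one contains the other.

**Theorem 2.** *Suppose that $g_0,\dots,g_n\in\mathbb R^n$ satisfy*
$$\|g_I-g_J\|=1\quad\text{for all incomparable } I,J\subseteq\{0,\dots,n\}.\tag{$*$}$$
*Then $m_1(P)\le2^{-n}$.*

The proof is an explicit injection, defined directly in $\mathbb R^n$. It needs no discretization, no graph and no classification of components. The $g_i$ need not generate a lattice, so irregular hexagons require no separate treatment.

Sections 2 and 3 contain the whole proof of Theorem 1. The only outside result they use is the classical list of convex translational tiles of the plane, which [1] also uses. Section 4 is not needed for Theorem 1. It extends the theorem to all zonotopes with $n+1$ generators and recovers two secondary results of [1].

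**Sources of ideas.** Bounding density by giving the points of $S$ disjoint surroundings is the principle behind Shiryaev's argument, and behind the theorem of Keleti, Matolcsi, de Oliveira Filho and Ruzsa [3] on sets with block structure. For the $A_n$ norm, chains of subsets describe the cliques in [1], and Swanepoel used antichains to construct equilateral sets (see [5]).

## 2. Proof of Theorem 2

Let $S$ avoid distance 1, and let $x\in S$. By $(*)$, the nonempty sets $K\subseteq\{0,\dots,n\}$ with $x+g_K\in S$ are pairwise comparable. So some index belongs to all of them: any element of the smallest one will do, or any index if there are no such sets. Let $i(x)$ be the least such index. Thus
$$x+g_K\in S\ \text{ and }\ i(x)\notin K\quad\Longrightarrow\quad K=\varnothing.\tag{1}$$

**Claim.** *The map $(x,I)\mapsto x-g_I$ is injective on the pairs with $x\in S$ and $i(x)\in I$.*

Suppose $x-g_I=y-g_J$ for two such pairs. Then $g_I-g_J=x-y$ does not have norm 1, so $I$ and $J$ are comparable, say $I\subseteq J$. Now $x+g_{J\setminus I}=y\in S$ and $i(x)\notin J\setminus I$. By (1), $I=J$, and hence $x=y$. This proves the claim.

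Now let $S$ be measurable, and partition it into the sets $S_i=\{x\in S:i(x)=i\}$. These are measurable, because $i(x)$ depends only on which of the finitely many sets $S-g_K$ contain $x$.

By the claim, the sets $(S_i\cap B_R)-g_I$ with $i\in I$ are pairwise disjoint. They lie in $B_{R+c}$, where $c=\max_I\|g_I\|_\infty$. Each index $i$ belongs to exactly $2^n$ sets $I$, so
$$2^n\operatorname{vol}(S\cap B_R)\le\operatorname{vol}(B_{R+c}).$$
Dividing by $\operatorname{vol}(B_R)$ and letting $R\to\infty$ gives $\delta(S)\le2^{-n}$. ∎

## 3. Proof of Theorem 1

**Lower bound.** We use the standard construction, as in [1]. In both cases there is a tiling by translates $t+P$, $t\in T$. Distinct centres are at distance at least 2, since otherwise their midpoint would be interior to both tiles. Put
$$S=\bigcup_{t\in T}\bigl(t+\tfrac12\operatorname{int}P\bigr).$$
Points in the same piece are at distance less than 1, and points in different pieces are at distance greater than 1. The set $S$ fills a fraction $2^{-n}$ of every tile, so $\delta(S)=2^{-n}$.

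It remains to find vectors satisfying $(*)$.

**(a) The plane.** A convex body that tiles the plane by translations is a parallelogram or a centrally symmetric hexagon (Fedorov; see [4] for the characterization in every dimension). Regard a parallelogram as a hexagon by counting the midpoints of two opposite sides as vertices.

Label the vertices of $P$ in cyclic order as
$$v_0,\ -v_2,\ v_1,\ -v_0,\ v_2,\ -v_1.$$
The sides are then the segments $[v_j,-v_i]$ with $i\ne j$. For $\{i,j,k\}=\{0,1,2\}$, put $g_i=\frac12(v_j+v_k)$.

If $I$ and $J$ are incomparable, then $I\setminus J$ and $J\setminus I$ are disjoint nonempty subsets of $\{0,1,2\}$. So, up to sign, $g_I-g_J$ has the form
$$g_i-g_j=\tfrac12(v_j-v_i)\qquad\text{or}\qquad g_j+g_k-g_i=v_i.$$
The first is the midpoint of a side and the second is a vertex. Both have norm 1, so $(*)$ holds.

**(b) The lattice $A_n$.** The ambient space is $H=\{x\in\mathbb R^{n+1}:x_0+\dots+x_n=0\}\cong\mathbb R^n$, and $A_n=\mathbb Z^{n+1}\cap H$. The Voronoi cell is
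$$P=\{x\in H:2\langle x,\lambda\rangle\le\langle\lambda,\lambda\rangle\text{ for all }\lambda\in A_n\}.$$
We recall why its norm is
$$\|x\|=\max_i x_i-\min_i x_i.$$
Taking $\lambda=e_i-e_j$ shows that $x_i-x_j\le1$ on $P$. Conversely, every $\lambda\in A_n$ is a sum of $\frac12\sum|\lambda_i|$ vectors of the form $e_i-e_j$. So these inequalities imply $2\langle x,\lambda\rangle\le\sum|\lambda_i|\le\langle\lambda,\lambda\rangle$.

Let $g_i$ be the orthogonal projection of $\frac12e_i$ onto $H$. Then $g_I-g_J$ differs from $\frac12(\mathbf 1_I-\mathbf 1_J)$ by a multiple of $(1,\dots,1)$. If $I$ and $J$ are incomparable, then $\frac12(\mathbf 1_I-\mathbf 1_J)$ has largest coordinate $\frac12$ and smallest coordinate $-\frac12$. Hence $\|g_I-g_J\|=1$, so $(*)$ holds.

In both cases Theorem 2 gives the matching upper bound. ∎

## 4. Complements

### 4.1. Zonotopes with $n+1$ generators

The criterion does not settle the general conjecture, but it applies to a continuous family of norms in each dimension $n\ge2$.

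**Theorem 3.** *If $g_0,\dots,g_n$ span $\mathbb R^n$ and $P=\sum_{i=0}^n[-g_i,g_i]$, then $m_1(P)=2^{-n}$.*

To my knowledge this is new in general dimension. I claim no novelty for $n\le3$: as I recall, the doctoral theses of Moustrou and Bellitto, which I could not consult, treat several three-dimensional cases by discrete methods.

*Proof.* The map $\pi:\mathbb R^{n+1}\to\mathbb R^n$, $\pi(u)=\sum u_ig_i$, has a one-dimensional kernel $\mathbb Ra$. Changing the signs of some $g_i$, we may assume that all $a_i\ge0$. Since $P=\pi([-1,1]^{n+1})$,
$$\|\pi(u)\|=\min_{t\in\mathbb R}\|u+ta\|_\infty.$$
Adding $ta$ decreases no coordinate if $t\ge0$, and increases none if $t\le0$. Hence $\|\pi(u)\|\ge1$ whenever $u$ has one coordinate $\ge1$ and another $\le-1$. Taking $u=\mathbf 1_I-\mathbf 1_J\in[-1,1]^{n+1}$ gives $(*)$, and so the upper bound.

For the lower bound, we check the known fact that $P$ tiles. The same inequality gives $\|\pi(\lambda)\|\ge1$ for all nonzero $\lambda\in A_n$. The body $Z=\pi([0,1]^{n+1})$ is a translate of $\frac12P$. So the bodies $\pi(\lambda)+Z$, $\lambda\in A_n$, have disjoint interiors, and their union is closed.

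For almost every $u$, the function $t\mapsto\sum_i\lfloor u_i+ta_i\rfloor$ increases from $-\infty$ to $\infty$ in unit steps, so it takes the value 0. For such a $t$ we have $u+ta\in A_n+[0,1]^{n+1}$, and thus $\pi(u)\in\pi(A_n)+Z$. The union is therefore dense, and hence equal to $\mathbb R^n$. The construction of Section 3 now applies. ∎

### 4.2. Colourings

*Under $(*)$, a colouring of $\mathbb R^n$ whose classes avoid distance 1 uses at least $2^n$ colours, whether or not it is measurable.*

This recovers the lower bounds of [1, Corollaries 1 and 2].

*Proof.* Suppose there are $k$ colours. Let $F_N=\{\sum z_ig_i:z_i\in\mathbb Z,\ |z_i|\le N\}$. Some colour occurs on at least $|F_N|/k$ points of $F_N$. Applying the claim of Section 2 to these points gives $|F_{N+1}|\ge2^n|F_N|/k$. Hence
$$(2^n/k)^N\le|F_N|\le(2N+1)^{n+1}$$
for all $N$, which forces $k\ge2^n$. ∎

### 4.3. The lattice $D_n$

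For the Voronoi cell $P$ of $D_n$, $n\ge4$, it is shown in [1, Theorem 5] that
$$m_1(P)\le 1/M,\qquad M=\tfrac34\,2^n+n-1.$$
For completeness we include a proof. It keeps the decomposition used in [1] and only shortens the count.

*Proof.* The norm is $\max_{i\ne j}(|x_i|+|x_j|)$; see [2, Chapter 21]. By scaling, we may forbid distance 2 instead of 1. Put
$$E=\{\pm e_1,\dots,\pm e_n\},\qquad W=\{\pm\tfrac12\}^n,\qquad Q=\{0\}\cup E\cup W.$$
Inspecting $E+E$, $E+W$ and $W+W$ shows that every element of $Q+Q$ lies in $Q$ or has norm 2. So, on a finite set $F$ avoiding distance 2, the relation $x-y\in Q$ is an equivalence relation, and distinct classes $C$ have disjoint sets $C+Q$.

A class $C$ lies in two cosets of $\mathbb Z^n$ that differ by $(\frac12,\dots,\frac12)$. Call its two parts $C_1$ and $C_2$. Distinct points of one part differ by an element of $E$, so by parity each part has at most two points.

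In the first coset, $C+Q$ contains both $C_2+W$ and $C_1+E$.

- The set $C_2+W$ is empty, a $2\times\dots\times2$ grid, or a $3\times2\times\dots\times2$ grid. It therefore has at least $\frac34\,2^n|C_2|$ points.
- In at least $n-1$ directions $i$, this grid has at most two layers. For each such $i$ and each $x\in C_1$, one of the points $x\pm e_i$ lies outside the grid. These $(n-1)|C_1|$ points are distinct, again by parity.

Adding the symmetric count in the second coset gives $|C+Q|\ge M|C|$. Hence $|F+Q|\ge M|F|$.

Finally, let $S$ be measurable and avoid distance 2. Apply the last inequality to the intersection of $S\cap B_R$ with each coset of the lattice $\frac12\mathbb Z^n\supset Q$, and integrate over the cosets. This gives $M\operatorname{vol}(S\cap B_R)\le\operatorname{vol}(B_{R+1})$, so $\delta(S)\le1/M$. ∎
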